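\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title[Low-degree o-polynomials]{A short proof of the classification of low-degree o-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyperovals in $\P^2(\F_q)$ are described by o-polynomials. Caullery and Schmidt proved that, up to equivalence, $x^6$ and $x^{2^k}$ are the only o-polynomials of $\F_q$ of degree less than $\frac12q^{1/4}$. We give a short proof, valid for degrees up to $q^{1/4}$, whose only non-elementary ingredient is Weil's bound for plane curves. The hardest step, previously obtained from an analysis of singularities or from the classification of tame exceptional polynomials, is reduced to finding two closed walks of consecutive lengths in a directed graph.
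\end{abstract}

\maketitle

\section{Introduction and results}

Let $q$ be a power of two. A \emph{hyperoval} in $\P^2(\F_q)$ consists of $q+2$ points, at most two on any line. In suitable coordinates, two of its points lie at infinity and the others form the graph of a polynomial of the following kind (see~\cite[Chapter~8]{Hir1998}).

\begin{definition}
A polynomial $f\in\F_q[x]$ of degree less than $q$ is an \emph{o-polynomial} of $\F_q$ if it permutes $\F_q$, fixes $0$ and $1$, and no three of the points $(c,f(c))$ with $c\in\F_q$ are collinear.
\end{definition}

Such a polynomial $f$ is said to be \emph{equivalent} to each of the polynomials
\[
\frac{f(x+s)+f(s)}{f(1+s)+f(s)}\qquad(s\in\F_q).
\]
Caullery and Schmidt~\cite{CauSch2015} proved the following theorem for degrees less than $\frac12q^{1/4}$ (a hypothesis that forces $q>2$). Our purpose is to give a simpler proof. The wider range comes at no extra cost.

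\begin{theorem}
\label{thm:main}
Let $q>2$. Every o-polynomial of $\F_q$ of degree at most $q^{1/4}$ is equivalent to $x^6$ or equal to $x^{2^k}$ for some $k\ge 1$.
\end{theorem}

Applying this to a large extension field, we recover their classification of exceptional o-polynomials. The required shift $s$ lies in the field generated by the coefficients, as the proof of Lemma~\ref{lem:six} shows.

\begin{corollary}
\label{cor:exceptional}
If $f\in\F_q[x]$ is an o-polynomial of infinitely many extensions of $\F_q$, then $f$ is equivalent to $x^6$ or equal to $x^{2^k}$ for some $k\ge 1$.
\end{corollary}

For monomials, Corollary~\ref{cor:exceptional} is the conjecture of Segre and Bartocci~\cite{SegBar1971}. Hernando and McGuire~\cite{HerMcG2012} settled it by a long study of the singular points of a plane curve. Zieve~\cite{Zie2015} found a shorter proof, which rests on the classification of indecomposable exceptional polynomials of degree prime to $q$, and so on theorems of Burnside and Schur about permutation groups. The proof in~\cite{CauSch2015} takes the theorem of Hernando and McGuire as an input. It also uses Payne's classification of translation hyperovals~\cite{Pay1971} and the explicit Lang--Weil bound of Ghorpade and Lachaud~\cite{GhoLau2002}.

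We use none of these results. Apart from textbook algebra, we need only Weil's bound in the following form~\cite{LeeYeo1994},~\cite{AubPer1996}: \emph{an absolutely irreducible projective plane curve of degree $m$ over $\F_q$, singular or not, has at least $q+1-(m-1)(m-2)\sqrt q$ rational points.}

From~\cite{CauSch2015} we keep the surface of collinear triples, the passage to its leading form (for which see also~\cite{AubMcGRod2010}), and the division into cases by degree. There are two new points. The first is Lemma~\ref{lem:digits}, a fact about binary expansions that replaces~\cite{HerMcG2012} and~\cite{Zie2015}. It enters through a power sum which amounts to Glynn's criterion for monomial hyperovals~\cite{Gly1983}, in the two-to-one form of Maschietti~\cite{Mas1998}. Transfer matrices for cyclic binary strings were applied to the known monomial hyperovals, for a different purpose, in~\cite{EvaHolKraXia1999}. The second concerns degree $2^k$. Here we compare homogeneous parts as in~\cite{CauSch2015} (see~\cite{AgrJanDel2026} for the general method), but look only at inhomogeneous factors. This shortens the argument and makes Payne's theorem unnecessary.

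\section{Proof of Theorem~\ref{thm:main}}

We start with three known facts and include their short proofs. Recall that, for $j\ge0$,
\begin{equation}
\label{eqn:power_sum}
\sum_{x\in\F_q}x^j=
\begin{cases}
1&\text{if $j$ is a positive multiple of $q-1$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The first fact is a special case of a theorem of Wan~\cite{Wan1993}.

\begin{lemma}
\label{lem:perm}
Let $g\in\F_q[x]$ have degree $n\ge1$, where $n^2<q-1$. If $g$ takes at most one value more than once on $\F_q$, then $g$ permutes $\F_q$.
\end{lemma}

\begin{proof}
After adding a constant, we may assume that no nonzero value is repeated. Since $g$ has at most $n$ zeros, the set $V$ of nonzero values missed by $g$ has fewer than $n$ elements. By~\eqref{eqn:power_sum},
\[
\sum_{y\in V}y^j=\sum_{y\in\F_q}y^j-\sum_{x\in\F_q}g(x)^j=0\qquad\text{for $1\le j\le n$}.
\]
By Vandermonde's determinant, $V$ is empty. So $g$ takes each nonzero value exactly once, and the lemma follows.
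\end{proof}

From now on, $q>2$ and $f=\sum_j a_jx^j$ is an o-polynomial of $\F_q$ of degree $d\le q^{1/4}$. Its graph is not a line, so $d\ge2$. Put $n=d-1$ and
\[
F_z(x)=\frac{f(x+z)+f(z)}{x}\in\F_q[x,z].
\]

\begin{lemma}
\label{lem:even}
For every $s\in\F_q$, the polynomial $F_s$ permutes $\F_q$. Moreover, $a_j=0$ for all odd $j$.
\end{lemma}

\begin{proof}
The values of $F_s$ on $\F_q^*$ are the slopes of the chords through $(s,f(s))$, so they are distinct and nonzero. By Lemma~\ref{lem:perm}, $F_s$ permutes $\F_q$, and hence $f'(s)=F_s(0)=0$. As this holds for all $s\in\F_q$, we have $f'=0$.
\end{proof}

\begin{lemma}
\label{lem:six}
If $d=6$, then $f$ is equivalent to $x^6$.
\end{lemma}

\begin{proof}
We have $f=a_6x^6+a_4x^4+a_2x^2$. Choose $s$ with $s^2=a_4/a_6$. Then $f(x+s)+f(s)$ has no term in $x^4$, so it equals $a_6x^2(x+c)^4$ for some $c\in\F_q$. Since $f$ is injective, $c=0$.
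\end{proof}

Next consider the polynomial
\[
\Psi(x,y,z)=\frac{F_z(x)+F_z(y)}{x+y}=\sum_j a_j\psi_j(x,y,z),
\]
where $\psi_j$ is the same expression formed with $x^j$ in place of $f$. Up to a linear change of variables, $\Psi$ is the polynomial $\Phi_f$ of~\cite{CauSch2015}. For even $j\ge2$, the form $\psi_j$ is nonzero of degree $j-2$, and
\begin{equation}
\label{eqn:infinity}
\psi_d(x,y,0)=\frac{x^n+y^n}{x+y}=\prod_{\zeta^n=1,\ \zeta\ne1}(y+\zeta x)
\end{equation}
is square-free because $n$ is odd.

Let $K$ be the algebraic closure of $\F_q$. By a \emph{component} we mean an irreducible factor of $\Psi$ in $K[x,y,z]$, taken up to scalars. The map $\sigma$ that raises coefficients to the $q$-th power permutes the components. We write a polynomial $P$ as $P_0+P_1+\cdots$, where $P_i$ is its homogeneous part of degree $\deg P-i$.

The next proposition follows from Weil's bound once we have found an absolutely irreducible plane section. We find one by Kaltofen's method~\cite{Kal1995}.

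\begin{proposition}
\label{pro:Weil}
No component is fixed by $\sigma$.
\end{proposition}

\begin{proof}
Otherwise $\Psi$ has an absolutely irreducible factor $P\in\F_q[x,y,z]$, say of degree $m$. By~\eqref{eqn:infinity}, $P_0(x,y,0)$ is a scalar times a product of $m$ distinct factors $y+\zeta x$ with $\zeta\ne1$. Thus $P=0$ is a plane curve of degree $m$ over $K(z)$, which is irreducible by Gauss's lemma. In a chart at infinity its equation is
\[
R(t,y,z)=t^mP(1/t,y/t,z)=\sum_i t^iP_i(1,y,tz).
\]
Since $P_0(1,y,0)$ has a simple root, Hensel's lemma gives $Y\in K[[t,tz]]$ with $R(t,Y,z)=0$. In any element of $K[[t,tz]]$, the coefficient of $t^i$ is a polynomial in $z$ of degree at most $i$.

Form the matrix whose rows, indexed by the pairs $i,j\ge0$ with $i+j<m$, list the coefficients of $1,t,\dots,t^{m^2-1}$ in $t^iY^j$. The rows are linearly independent over $K(z)$. Indeed, a dependence would give a nonzero $A\in K(z)[t,y]$ of degree less than $m$ with $t^{m^2}\mid A(t,Y)$. The resultant of $R$ and $A$ with respect to $y$ would then be a nonzero polynomial in $t$ of degree less than $m^2$ that is divisible by $t^{m^2}$.

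Hence some maximal minor is a nonzero polynomial in $z$. There are at most $m^2$ rows, so its degree is less than $m^4<q$, and it is nonzero at some $s\in\F_q$. Therefore no nonzero polynomial in $K[t,y]$ of degree less than $m$ has the root $y=Y|_{z=s}$. Since $R(t,y,s)$ has degree $m$ and does have this root, it is irreducible over $K$.

So the projective closure of $P(x,y,s)=0$ is absolutely irreducible of degree $m$. As $\sqrt q\ge m^2$, Weil's bound shows that it has more than $(3m-2)\sqrt q\ge2m$ rational points. At most $2m$ of them lie at infinity or on the line $x=y$. Any other one gives $F_s(a)=F_s(b)$ for distinct $a,b\in\F_q$, contrary to Lemma~\ref{lem:even}.
\end{proof}

We can now determine the degree of $f$.

\begin{proposition}
\label{pro:degree}
The degree $d$ is $6$ or a power of two.
\end{proposition}

The proof rests on the following lemma, in which $d$ may be any integer as described.

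\begin{lemma}
\label{lem:digits}
Let $d$ be a positive even integer that is neither $6$ nor a power of two. For all sufficiently large $h$, there are integers $0\le u,v<2^h$, whose binary expansions have no $1$ in a common position, such that
\[
u+dv=2(2^h-1).
\]
\end{lemma}

\begin{proof}
With $n=d-1$, consider the directed graph on $\{1,\dots,n-1\}$ with
\[
\text{\emph{down steps} }\ c\to\lfloor c/2\rfloor\ \ (c\ge2),\qquad
\text{\emph{up steps} }\ c\to(c+n)/2\ \ (c\text{ odd}).
\]
Suppose that $1=c_0,c_1,\dots,c_h=1$ is a walk. Put $u_i=1$ if $c_i$ is even and $v_i=1$ if $c_i\to c_{i+1}$ is an up step, and let these numbers be $0$ otherwise. Then
\[
u_iv_i=0\qquad\text{and}\qquad u_i+dv_i=2c_{i+1}-c_i+1.
\]
Multiplying by $2^i$ and summing over $0\le i<h$, we see that $u=\sum u_i2^i$ and $v=\sum v_i2^i$ are as required. Every large integer is a sum of copies of $L$ and $L+1$, so it suffices to find closed walks through $1$ of two consecutive lengths $L$ and $L+1$.

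Let $S$ be the set of vertices that can be reached from $1$. We make two observations.
\begin{itemize}
\item A down step deletes the last binary digit. So a vertex with $j+1$ digits leads to $1$ in $j$ steps.
\item Halving modulo $n$ is always a step, and it permutes the vertices. Its inverse is one of its powers, so $S$ is closed under doubling modulo~$n$.
\end{itemize}
Let $2^k>2^p$ be the two largest terms in the binary expansion of $d$, and put $b=2^k+2^p$. The step $1\to d/2$, followed by $p-1$ down steps, shows that $b/2^p\in S$. We finish by finding a vertex in $S$ that leads to $1$ both in $k$ steps and in $k+1$ steps.

Suppose first that $d>b$, so that $b<n<b+2^p$. By doubling, $S$ contains $b$ and then $c=2b-n$. Since $2^k<c<b$, both $c$ and $b$ have $k+1$ digits. So $c$ leads to $1$ in $k$ steps, and in $k+1$ steps by way of the up step $c\to b$.

Suppose now that $d=b$. Then $3\in S$. Indeed, if $p=k-1$, then $b/2^p=3$. If $p<k-1$, then doubling shows that $S$ contains $2^k$ and then $2^{k+1}-n=2^k-2^p+1$, whose binary expansion begins with $11$. Because $d\ne6$, both $d/2$ and $d/2+1$ have $k$ digits. So the walks
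\[
3\to d/2+1\to\cdots\to1\qquad\text{and}\qquad 3\to1\to d/2\to\cdots\to1,
\]
in which the dots stand for down steps, have lengths $k$ and $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:degree}]
Let $\ell>d$ be a prime and put $r=q^\ell$. We first show that
\[
G(x)=\frac{(x+1)^d+1}{x}
\]
permutes $\F_r$, by a standard argument from the theory of exceptional polynomials (compare~\cite{Wil1968}). There are fewer than $\ell$ components, so by Proposition~\ref{pro:Weil} none is fixed by $\sigma^\ell$. Suppose that $G(a)=G(b)$ for distinct $a,b\in\F_r$. Since
\[
G(x)+G(y)=(x+y)\,\psi_d(x,y,1),
\]
the point $(a,b,1)$ is a zero of the leading form of some component $P$, and hence also of the leading form of the different component $\sigma^\ell(P)$. The product of these two forms divides $\psi_d$. So $(a,b)$ is a singular point of $G(x)+G(y)=0$, which gives $G'(a)=0$. As $G$ has only terms of odd degree, $G(a)=aG'(a)=0$. By Lemma~\ref{lem:perm}, $G$ permutes $\F_r$.

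Now let $T(x)=x^d+x$. For $a,t\in\F_r^*$, the equation $T(a+t)=T(a)$ is equivalent to $G(t/a)=a^{-n}$. Since $G(0)=0$, for each $a$ this has exactly one solution $t$. Together with $T(0)=T(1)$, this shows that $T$ is two-to-one on $\F_r$. In particular, its only zeros are $0$ and $1$, so $\gcd(n,r-1)=1$.

Suppose that $d$ is neither $6$ nor a power of two. Take $\ell$ so large that Lemma~\ref{lem:digits} applies with $2^h=r$, and put $w=u+v$. Then $w\le r-1$ and $0<v<r-1$. Since $T$ is two-to-one,
\[
0=\sum_{x\in\F_r}T(x)^w=\sum_{j=0}^w\binom wj\sum_{x\in\F_r}x^{w+nj}.
\]
The exponent $w+nj=2(r-1)+n(j-v)$ is divisible by $r-1$ exactly when $j=v$. By~\eqref{eqn:power_sum}, the right-hand side is therefore $\binom{u+v}{v}$. This is odd by Lucas's theorem, because $u$ and $v$ have no binary digit $1$ in a common position. We have reached a contradiction.
\end{proof}

By Proposition~\ref{pro:degree} and Lemma~\ref{lem:six}, the following result completes the proof of Theorem~\ref{thm:main}.

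\begin{proposition}
\label{pro:power_of_two}
If $d$ is a power of two, then $f=x^d$.
\end{proposition}

\begin{proof}
Suppose not. As $f(1)=1$, there is a largest $e<d$ with $a_e\ne0$, and $e$ is positive and even. Then $\Psi$ is inhomogeneous, so it has an inhomogeneous component $P$. Write $\Psi=PQ$. By Proposition~\ref{pro:Weil}, $\sigma(P)$ divides $Q$, so $Q$ is inhomogeneous too. Let $i\ge1$ be minimal such that $P_i\ne0$ or $Q_i\ne0$. Then both $P$ and $Q$ have degree at least~$i$.

Since $d$ is a power of two, $\psi_d$ does not involve $z$. By~\eqref{eqn:infinity}, $P_0$ and $Q_0$ are thus coprime forms in $x$ and $y$. Hence $P_0Q_i+P_iQ_0\ne0$, for otherwise $P_0\mid P_i$ and $Q_0\mid Q_i$, which would force $P_i=Q_i=0$. So this is the first nonzero homogeneous part of $\Psi$ after the leading one, that is,
\[
i=d-e\qquad\text{and}\qquad a_e\psi_e=P_0Q_i+P_iQ_0.
\]
Setting $y=0$ and $z=1$, we find that $x^i$ divides
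\[
\psi_e(x,0,1)=\frac{(x+1)^e+1}{x^2}.
\]
Thus $(x+1)^e\equiv1\pmod{x^{i+1}}$. Also $(x+1)^d=x^d+1\equiv1\pmod{x^{i+1}}$. It follows that $(x+1)^i\equiv1\pmod{x^{i+1}}$, which is false.
\end{proof}

\end{document}
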